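# Dispersive estimates on the half-line for scaling-critical potentials, with arbitrary boundary conditions and threshold behaviour

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact dispersive decay rate of every self-adjoint realization of $-d^2/dx^2+c/x^2+q(x)$ on the half-line. The coupling $c$ is any real number, the only assumption on $q$ is $\int_0^\infty x|q|\,dx<\infty$, and zero may be a resonance or an eigenvalue. We also find the exact range of $p$ for the unweighted $L^{p'}\to L^p$ estimate. The method gives a general criterion for rough potentials of inverse-square size: the $L^1\to L^\infty$ estimate holds if and only if the generalized eigenfunctions are uniformly bounded.

## 1. Introduction

Let $H$ be a self-adjoint realization of $-d^2/dx^2+V$ in $L^2(0,\infty)$, with $V$ real, and put $U_t=e^{-itH}P_c(H)$. We study the dispersive estimate
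$$\|U_t\|_{L^1\to L^\infty}\le C|t|^{-1/2}.\tag{1.1}$$

### Known results

Let $V=l(l+1)/x^2+q$.

* For $l=0$ and the Dirichlet condition, Weder [15] proved (1.1) when $\int_0^\infty x|q|<\infty$. Naumkin and Weder [11] treated general boundary conditions when $l=0$ and $\int_0^\infty(1+x)|q|<\infty$.
* For $q=0$ and the Friedrichs condition, (1.1) is due to Kovařík and Truc [10].
* Kostenko, Teschl and Toloza [9] proved (1.1) as $t\to\infty$ for $l>-\frac12$ and the Friedrichs condition. They assume $q\in L^1(0,1)$, $x^{\max(2,l+1)}q\in L^1(1,\infty)$, and that zero is neither a resonance nor an eigenvalue. Holzleitner, Kostenko and Teschl [6] treated the nonresonant case $l=-\frac12$, with $q\in L^1(0,1)$ and $x\log^2(1+x)\,q\in L^1(1,\infty)$. Both papers explicitly leave the resonant case open.
* Holzleitner, Kostenko and Teschl [5] treated the non-Friedrichs boundary conditions $\alpha\in(0,\pi)$, for $q=0$ and $|l|<\frac12$. As $t\to\infty$, they obtain (1.1) for $l\le0$. For $l>0$ they insert the weight $\max(1,x^{-l})$ and obtain the rate $t^{-1/2+l}$ if $\alpha=\pi/2$, and $t^{-1/2}$ otherwise.

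More recent work on exactly homogeneous models includes Strichartz estimates [4] and $L^p$ bounds for wave operators of Friedrichs and Krein realizations [2]. For the homogeneous operators, $L^p$ estimates with $p<\infty$ can also be deduced from Hankel transplantation [14]. Slowly decaying potentials on the line have been treated under smoothness assumptions together with asymptotic or sign conditions [13, 7].

### New results

Let
$$V=\frac c{x^2}+q,\qquad c\in\mathbb R,\qquad \int_0^\infty x|q(x)|\,dx<\infty.\tag{1.2}$$
If $c>0$, write $c=l(l+1)$ with $l>0$. Let $u\ne0$ be a real solution of $-u''+Vu=0$ that lies in the domain of $H$ near $0$. At each endpoint, $u$ is asymptotic to a nonzero multiple of $x^{l+1}$ or of $x^{-l}$. We call $H$

* *singular* if $u$ behaves like $x^{-l}$ at $0$. These are the non-Friedrichs realizations, and they exist only for $l<\frac12$.
* *resonant* if $u$ behaves like $x^{-l}$ at $\infty$. For $l>\frac12$ this means that zero is an eigenvalue.

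For $c\le0$ neither label is used. Define
$$w(x)=\begin{cases}\max(1,x^{-l}),&H\text{ singular},\\1,&\text{otherwise},\end{cases}\qquad
\gamma=\begin{cases}\min(l,1-l),&H\text{ singular or resonant, }0<l<1,\\0,&\text{otherwise}.\end{cases}$$
Put $r(t)=t^{-1/2}$ for $0<t<2$. For $t\ge2$ put
$$r(t)=\begin{cases}t^{-|l-1/2|},&H\text{ resonant},\ 0<l<1,\ l\ne\frac12,\\ 1/\log t,&H\text{ resonant},\ l=\frac12,\\ t^{-1/2},&\text{otherwise}.\end{cases}$$

**Theorem A.** *Assume (1.2), and let $H$ be any self-adjoint realization.*

1. *For all $t\neq0$,*
$$\|w^{-1}U_tw^{-1}\|_{L^1\to L^\infty}\le C\,r(|t|).$$
*If $c\le0$, then $C$ depends only on $c$ and $\|xq\|_1$.*
2. *For all large $|t|$, this norm is at least a positive constant times $r(|t|)$.*
3. *Let $2<p\le\infty$. The estimate $\|U_t\|_{L^{p'}\to L^p}\le C|t|^{-1/2+1/p}$, $t\ne0$, holds if and only if $\gamma=0$ or $p<1/\gamma$.*

The case $q=0$, $-\frac14<c<\frac34$ contains both main theorems of [5]. Theorem A extends them to every perturbation with a finite first moment and to every coupling, including $c<-\frac14$.

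It also settles the resonant case left open in [9, 6], under weaker hypotheses on $q$ at both endpoints. For example, Coulomb singularities are allowed. For the Friedrichs realization, (1.1) fails exactly when $H$ is resonant and $0<l<1$. Resonant examples exist for every $l>0$: take a smooth $u>0$ equal to $x^{l+1}$ near $0$ and to $x^{-l}$ near $\infty$, and set $V=u''/u$.

Our second theorem needs no asymptotic form of the potential. We assume only the following.

* **(H1)** $M:=\sup_{R>0}R\int_R^\infty|V(x)|\,dx<\infty$.
* **(H2)** The realization on $(0,1)$, with the boundary condition of $H$ at $0$ (if any) and a Dirichlet condition at $1$, has discrete spectrum.

Condition (H1) holds whenever $|V|\le C/x^2$. Condition (H2) is automatic if $0$ is a regular or limit-circle endpoint. Both hold under (1.2), as we check in Section 6.

For $k>0$, let $\Psi(k,\cdot)$ be the real solution at energy $k^2$ that lies in the domain of $H$ near $0$ and satisfies $\Psi(k,x)=\sin(kx+\delta(k))+o(1)$ as $x\to\infty$. It is unique up to sign.

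**Theorem B.** *Under (H1) and (H2), the following are equivalent:*

1. *(1.1) holds for all $t\ne0$;*
2. *(1.1) holds along some sequence $t_n\to\infty$;*
3. *$\sup_{k,x>0}|\Psi(k,x)|<\infty$.*

*The constant in (1.1) can be chosen to depend only on $M$ and $\sup|\Psi|$.*

**Corollary C.** *Assume (H1). Suppose that for some $\varepsilon>0$,*
$$\int(|\psi'|^2+V|\psi|^2)\,dx\ge\varepsilon\int|\psi'|^2dx\qquad\text{for all }\psi\in H_0^1(0,\infty).$$
*Then the Friedrichs realization satisfies (1.1) for all $t\ne0$, with $C=C(M,\varepsilon)$. In particular, (1.1) holds for every measurable $V$ with $0\le V\le C/x^2$.*

To my knowledge these three results are new, apart from the special cases listed above.

Stationary phase with scale-invariant symbol bounds is a standard tool; see [13, 7]. The main new ingredient is Lemma 2, which derives regularity of $\Psi$ in $k$ from size bounds alone, at all scales. Its proof uses classical facts about Hermite–Biehler and Herglotz functions.

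**Notation.** Primes on solutions denote $x$-derivatives. We write $W(a,b)=ab'-a'b$ and $[a](x)=|a(x)|+x|a'(x)|$. Since $U_{-t}=U_t^*$, we take $t>0$. Sections 2–5 assume only (H1) and (H2).

## 2. Jost solutions and the spectral representation

Condition (H2) is equivalent to the existence of a solution $\phi(z,x)$ of $-\phi''+V\phi=z\phi$ that is real entire in $z$ and, for every $z$, is nontrivial and lies in the domain of $H$ near $0$ [8, §2]. We fix such a solution.

For $k>0$ let $f(k,x)=e^{ikx}m(k,x)$ be the Jost solution, defined by
$$m(k,x)=1+\int_x^\infty\frac{e^{2ik(y-x)}-1}{2ik}V(y)m(k,y)\,dy.$$
Then $m'(k,x)=-\int_x^\infty e^{2ik(y-x)}V(y)m(k,y)\,dy$.

**Lemma 1.** *For $kx\ge\varepsilon>0$,*
$$|m(k,x)-1|+k^{-1}|m'(k,x)|\le \frac{C(M,\varepsilon)}{kx}.\tag{2.1}$$
*For $x\ge\frac18$, the $C^{3/4}[\frac12,2]$ norms of $m(\cdot,x)$ and $m'(\cdot,x)$ are at most $C(M)$.*

*Proof.* Iteration gives $|m|\le\exp(k^{-1}\int_x^\infty|V|)\le e^{M/(kx)}$, and (2.1) follows.

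For $k_1,k_2\in[\frac12,2]$ and $y\ge x$, the factors multiplying $Vm$ in the two integrals change by at most $C|k_1-k_2|^{3/4}(1+y)^{3/4}$. Summing (H1) over dyadic intervals gives $\int_{1/8}^\infty(1+y)^{3/4}|V|\,dy\le CM$. Subtract the equations for $k_1$ and $k_2$ and apply Gronwall's inequality. This gives the Hölder bound for $m$, and then the formula for $m'$ gives it for $m'$. ∎

Put $F(k)=W(f(k,\cdot),\phi(k^2,\cdot))/k$. Since $W(f,\bar f)=-2ik$, we have $\phi=\operatorname{Im}(\bar Ff)$. Thus $F$ is continuous and nonzero, and we may take
$$\Psi(k,x)=\frac{\phi(k^2,x)}{|F(k)|}=\operatorname{Im}\big(e^{i\delta(k)}f(k,x)\big),\qquad e^{i\delta}=\bar F/|F|.$$
By (2.1), $|\Psi|+|\Psi'|/k\le C(M,\varepsilon)$ for $kx\ge\varepsilon$. The definition of $F$ and the formula $\phi=\operatorname{Im}(\bar Ff)$ also give
$$|F(k)|\asymp[\phi(k^2,\cdot)](x)\qquad(\varepsilon\le kx\le\varepsilon^{-1}),\tag{2.2}$$
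with constants depending only on $M$ and $\varepsilon$.

By (H2) and $V\in L^1(1,\infty)$, the essential spectrum of $H$ is $[0,\infty)$. The Green function at $k^2+i0$ is $\phi(k^2,x_<)f(k,x_>)/(kF(k))$. It is continuous in $k>0$, and its imaginary part is $\Psi(k,x)\Psi(k,y)/k$. Stone's formula gives the usual representation
$$U_t=\mathcal F^*e^{-itk^2}\mathcal F,\qquad \mathcal F\psi(k)=\sqrt{2/\pi}\int_0^\infty\Psi(k,x)\psi(x)\,dx,$$
where $\mathcal F$ extends to $L^2$ with $\mathcal F^*\mathcal F=P_c(H)$.

## 3. A local Bernstein inequality

Define
$$E(z)=\phi(z,1)+i\phi'(z,1),\qquad E^\#(z)=\overline{E(\bar z)},\qquad S=E^\#/E,\qquad g_x(z)=\phi(z,x)/E(z).$$
On the real axis, $E\ne0$ and $|S|=1$. Let $J=[\frac1{16},16]$.

**Lemma 2.** *Suppose that $\int_0^1\phi(\lambda,y)^2dy\le d\,|E(\lambda)|^2$ for all $\lambda\in J$. Then for $\lambda\in[\frac14,4]$ and $0<x\le1$,*
$$|\partial_\lambda S(\lambda)|\le C(d),\qquad|\partial_\lambda g_x(\lambda)|\le C(d)\sup_J|g_x|.$$
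*The constant depends only on $d$.*

*Proof.* Write $z=\lambda+i\eta$. Norms are taken in $L^2(0,1)$.

*Step 1: a zero-free rectangle for $E$.* The Lagrange identity reads
$$W(\phi(\zeta,\cdot),\phi(z,\cdot))(x)=(\zeta-z)\int_0^x\phi(\zeta,y)\phi(z,y)\,dy.$$
For $\eta>0$ and $\zeta=\bar z$, it shows that $\phi(z,x)\neq0$, that $\operatorname{Im}(\phi'/\phi)(z,x)<0$, and that
$$|E(z)|^2-|E^\#(z)|^2=4\eta\|\phi(z)\|^2.$$
In particular, $E(z)\neq0$ and $|S(z)|<1$. Taking $\zeta=\lambda\in J$ instead, we get
$$|S(z)-S(\lambda)|=\frac{2|W(\phi(\lambda),\phi(z))(1)|}{|E(z)||E(\lambda)|}\le 2\eta\,\frac{\|\phi(z)\|}{|E(z)|}\,\frac{\|\phi(\lambda)\|}{|E(\lambda)|}\le\sqrt{\eta d}.$$

Let $\eta_0=\min(\frac18,\frac1{4d})$ and $\mathcal R=J+i[-\eta_0,\eta_0]$. On the upper half of $\mathcal R$ we have $|S|\ge\frac12$, that is, $|E(\bar z)|\ge\frac12|E(z)|$. Hence $S$ and $g_x$ are holomorphic near $\mathcal R$, $|S|\le2$ on $\mathcal R$, and
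$$|g_x(\bar z)|\le2|g_x(z)|\qquad(z\in\mathcal R,\ \eta\ge0).\tag{3.1}$$
Cauchy's estimate now bounds $\partial_\lambda S$.

*Step 2: factorization of $g_x$.* Let $\theta(z,\cdot)$ be the solution with $\theta(z,1)=1$ and $\theta'(z,1)=i$. Then
$$\operatorname{Im}(\bar\theta\theta')(z,x)=1+\eta\int_x^1|\theta(z,y)|^2dy.$$
So all zeros $z_j$ of $\theta(\cdot,x)$ lie in the open lower half-plane. Since $V\in L^1(x,1)$, this entire function has order at most $\frac12$. Hadamard's theorem gives $\theta(z,x)=\theta(0,x)\prod_j(1-z/z_j)$. Comparing factor by factor,
$$|\theta(\lambda+i\eta,x)|\ge|\theta(\lambda,x)|\qquad(\eta\ge0).$$

Since $W(\phi,\theta)=iE$, we have
$$h(z):=\frac{\theta'(z,x)}{\theta(z,x)}-\frac{\phi'(z,x)}{\phi(z,x)}=\frac{i}{g_x(z)\theta(z,x)}.$$
This function is meromorphic, and $\operatorname{Im}h>0$ for $\eta>0$. The last two displays imply, for $\eta>0$ and almost every $\lambda$,
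$$|g_x(\lambda+i\eta)|\le|g_x(\lambda)|\,\frac{|h(\lambda)|}{|h(\lambda+i\eta)|}.\tag{3.2}$$

*Step 3: Kolmogorov's argument.* The functions $\Phi_\pm=\operatorname{Re}\big((-ih)^{\pm1/2}\big)$ are positive and harmonic in the upper half-plane. They satisfy $\Phi_\pm\le|h|^{\pm1/2}\le\sqrt2\,\Phi_\pm$. For $0<\eta\le1$, the Poisson representation and Harnack's inequality give
$$\frac1\pi\int_{\mathbb R}\frac{\Phi_\pm(\lambda+i\eta)}{1+\lambda^2}\,d\lambda\le\Phi_\pm(i+i\eta)\le2\Phi_\pm(i).$$
Thus $\int_J|h(\lambda+i\eta)|^{\pm1/2}d\lambda\le C|h(i)|^{\pm1/2}$ with an absolute constant. By Fatou's lemma this also holds for $\eta=0$.

Take the power $\frac14$ in (3.2) and use Cauchy–Schwarz. The factors involving $h(i)$ cancel, leaving
$$\int_J|g_x(\lambda+i\eta)|^{1/4}d\lambda\le C\sup_J|g_x|^{1/4}.$$
By (3.1), such a bound holds for all $|\eta|\le\eta_0$. The function $|g_x|^{1/4}$ is subharmonic. Its area mean value inequality therefore gives $|g_x|\le C(d)\sup_J|g_x|$ within distance $\eta_0/2$ of $[\frac14,4]$. Cauchy's estimate finishes the proof. ∎

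## 4. Dyadic bounds for the propagator

In this section we also assume
$$D:=\sup_{k>0}\,k\int_0^{1/k}\Psi(k,x)^2dx<\infty.\tag{4.1}$$
Fix a smooth $\beta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Then
$$\Psi(k,x)=\sum_{\sigma\in\{-1,0,1\}}e^{i\sigma kx}a_\sigma(k,x),$$
where
$$a_0=\beta(kx)\Psi,\qquad a_1=\frac{1-\beta(kx)}{2i}\,e^{i\delta}m,\qquad a_{-1}=\overline{a_1}.$$
Put $\omega_{\pm1}=1$ and
$$\omega_0(K,x)=\mathbf 1_{\{Kx\le1\}}\sup_{K/4\le k\le4K}|\Psi(k,x)|.$$

**Lemma 3.** *For all $K,x>0$, we have $\|a_\sigma(K\,\cdot,x)\|_{C^{3/4}[1/2,2]}\le C(M,D)\,\omega_\sigma(K,x)$.*

*Proof.* Dilating $H$ replaces $V$ by $K^{-2}V(\cdot/K)$ and $\Psi$ by $\Psi(Kk,x/K)$. It preserves $M$ and $D$. So we may assume $K=1$.

For $k\in[\frac14,4]$, (2.2) gives $|F(k)|\asymp|E(k^2)|$. Also $\int_0^1\Psi^2dx\le C(M,D)$, by (4.1) and (2.1). Hence Lemma 2 applies with $d=C(M,D)$.

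The continuous unimodular function $\nu=E/|E|$ satisfies $\nu^{-2}=S$. It is therefore Lipschitz on $[\frac14,4]$ with constant $C(M,D)$. Evaluating $E,S,\nu$ at $k^2$, we have
$$\frac{F(k)}{|E|}=\frac{\nu}{k}\left(f(k,1)\frac{1-S}{2i}-f'(k,1)\frac{1+S}2\right).$$
By Lemmas 1 and 2, this function is bounded in $C^{3/4}[\frac12,2]$. Its modulus is bounded below. So $e^{i\delta}$ and $|E|/|F|$ are bounded in $C^{3/4}[\frac12,2]$.

On this $k$-interval, $a_{\pm1}$ vanishes unless $x\ge\frac18$, and then Lemma 1 applies. Similarly, $a_0$ vanishes unless $x\le1$, and then we apply Lemma 2 to $\Psi=g_x(k^2)\,\nu\,|E|/|F|$. The cutoff $\beta(kx)$ is Lipschitz in $k$, uniformly in $x$. ∎

**Lemma 4.** *Let $b$ be supported in $[\frac12,2]$ with $\|b\|_{C^{3/4}(\mathbb R)}\le1$. For $\Lambda>0$ and $s\in\mathbb R$,*
$$\Big|\int e^{-i\Lambda k^2+isk}b(k)\,dk\Big|\lesssim(1+\Lambda+|s|)^{-3/4}+\Lambda^{-1/2}\mathbf 1_{\{\Lambda\ge1,\ \Lambda/4\le s\le8\Lambda\}}.$$

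*Proof.* We may assume $\Lambda+|s|>9$.

If $\Lambda/4\le s\le8\Lambda$, then $\Lambda\ge1$. Since $b$ is bounded in $H^{5/8}(\mathbb R)$, we have $\|\hat b\|_1\lesssim1$. The free dispersive estimate then gives the bound $C\Lambda^{-1/2}$.

Otherwise, let $b_\varepsilon$ be a mollification of $b$ at scale $\varepsilon=(\Lambda+|s|)^{-1}$. It is supported in $[\frac14,3]$, and it satisfies $|b-b_\varepsilon|\lesssim\varepsilon^{3/4}$ and $|\partial_kb_\varepsilon|\lesssim\varepsilon^{-1/4}$. On $[\frac14,3]$ we have $|s-2\Lambda k|\gtrsim\varepsilon^{-1}$. One integration by parts bounds the integral with $b_\varepsilon$ by $C\varepsilon^{3/4}$. ∎

Fix $0\le\chi\in C_c^\infty(\frac12,2)$ with $\sum_{j\in\mathbb Z}\chi(2^{-j}k)=1$ for $k>0$. From now on $K$ ranges over the numbers $2^jt^{-1/2}$, $j\in\mathbb Z$. Then $U_t=\sum_KU_t^K$ strongly, where $U_t^K$ has the continuous kernel $\sum_{\sigma,\tau}I_K^{\sigma\tau}$, with
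$$I_K^{\sigma\tau}(x,y)=\frac2\pi\int_0^\infty e^{-itk^2+ik\xi}\chi(k/K)a_\sigma(k,x)a_\tau(k,y)\,dk,\qquad\xi=\sigma x+\tau y.$$
Lemmas 3 and 4 give the basic estimate
$$|I_K^{\sigma\tau}(x,y)|\le C(M,D)\,\omega_\sigma(K,x)\,\omega_\tau(K,y)\left(\frac K{(1+tK^2+K|\xi|)^{3/4}}+\frac{\mathbf 1_{\{tK^2\ge1,\ tK/4\le\xi\le8tK\}}}{t^{1/2}}\right).\tag{4.2}$$
We call the last term *stationary*. For fixed $\xi$ it is nonzero for at most six values of $K$.

**Proposition 5.** *Assume (4.1) and $|\Psi(k,x)|\le B\mu(k)w(x)$. Here $w\ge1$ is any continuous function, and $\mu\ge1$ is nonincreasing and belongs to $L^2(0,1)$. Then $U_t$ has a continuous kernel, and*
$$|U_t(x,y)|\le C(M,D,B)\,w(x)w(y)\int_0^{t^{-1/2}}\mu(k)^2dk.$$

*Proof.* We have $\omega_\sigma(K,x)\lesssim\mu(K/4)w(x)$. Divide (4.2) by $w(x)w(y)$ and sum over $K$.

The terms with $K<t^{-1/2}$ contribute at most $C\sum K\mu(K/4)^2$. The others contribute at most
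$$Ct^{-1/2}\mu(t^{-1/2}/4)^2\Big(6+\sum_{j\ge0}2^{-j/2}\Big).$$
By monotonicity, both quantities are at most $C\int_0^{t^{-1/2}}\mu^2$.

Stationary terms occur only for $t^{-1/2}\le K\le4(x+y)/t$. So the series converges locally uniformly in $(x,y)$, and its sum is continuous. ∎

## 5. Proofs of Theorem B and Corollary C

The next lemma does not require (4.1).

**Lemma 6.** *For $\psi\in L^2$ and $\varepsilon>0$,*
$$(2t)^{1/2}|(U_t\psi)(2tk)|\longrightarrow|\mathcal F\psi(k)|\quad\text{in }L^2((\varepsilon,\infty),dk)\quad\text{as }t\to\infty.$$

*Proof.* By density, it suffices to prove the corresponding statement for $\mathcal F^*(e^{-itk^2}b)$ and $|b|$, with $b\in C_c(0,\infty)$.

For $x\ge1$ and $k\in\operatorname{supp}b$, (2.1) gives $\Psi=\sin(kx+\delta(k))+O(1/x)$. The contribution of the error tends to zero for each $x$, by the Riemann–Lebesgue lemma. It is dominated by $C/x$, so it tends to zero in $L^2(1,\infty)$.

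The main term is $(2\pi)^{-1/2}\int_{\mathbb R}e^{ikx-itk^2}G(k)\,dk$, where $|G(k)|=|b(|k|)|$. This free wave differs from $(2it)^{-1/2}e^{ix^2/4t}G(x/2t)$ by $o(1)$ in $L^2(\mathbb R)$ [12, Theorem IX.31]. ∎

Let $w$ be positive and continuous, with $w=1$ on $[1,\infty)$. Set
$$L=\liminf_{t\to\infty}t^{1/2}\|w^{-1}U_tw^{-1}\|_{L^1\to L^\infty}.$$
For $\psi\in C_c(0,\infty)$, take a sequence of times realizing $L$ along which the convergence in Lemma 6 holds almost everywhere. This gives $\|\mathcal F\psi\|_\infty\le\sqrt2L\|w\psi\|_1$. The function $\mathcal F\psi$ is continuous, so letting $\psi$ concentrate at $x$ yields
$$|\Psi(k,x)|\le\sqrt\pi\,L\,w(x)\qquad(k,x>0).\tag{5.1}$$

*Proof of Theorem B.* Clearly (1) implies (2). By (5.1) with $w=1$, (2) implies (3). If (3) holds, then $D\le\sup|\Psi|^2$, and Proposition 5 with $\mu=w=1$ gives (1). ∎

*Proof of Corollary C.* Integration by parts and Hardy's inequality give
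$$\int|V||\psi|^2\le2M\int x^{-1}|\psi\psi'|\le4M\|\psi'\|_2^2.$$
Together with the hypothesis, this shows that the form domain of the Friedrichs realization is $H_0^1$. Condition (H2) follows from the compact embedding of $H_0^1(0,1)$ in $L^2(0,1)$.

Let $R=\sqrt\varepsilon/k$. Let $\psi$ equal $\Psi(k,\cdot)$ on $(0,R]$, go linearly to zero on $[R,2R]$, and vanish afterwards. Then $\psi\in H_0^1$.

Integrate $(\Psi\Psi')'=\Psi'^2+(V-k^2)\Psi^2$ over $(0,R)$. The limit of $\Psi\Psi'$ at $0$ exists, and it is zero because $\Psi^2=o(x)$. By (2.1) and (H1), the boundary term at $R$ and the form integral over $[R,2R]$ are at most $C(M,\varepsilon)k$. Since $\psi(x)^2\le x\|\psi'\|_2^2$, we get
$$\varepsilon\|\psi'\|_2^2\le k^2\int_0^R\psi^2+Ck\le\frac\varepsilon2\|\psi'\|_2^2+Ck.$$
Thus $\Psi(k,x)^2\le R\|\psi'\|_2^2\le C(M,\varepsilon)$ for $x\le R$. For $x\ge R$ we use (2.1). Now apply Theorem B. ∎

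## 6. Eigenfunctions for $V=c/x^2+q$

Assume (1.2). Then (H1) holds with $M\le|c|+\|xq\|_1$. If $\psi$ is a solution at energy $k^2$, the vector $Y=(\psi,x\psi')^{\mathsf T}$ satisfies
$$xY'=AY+x^2(q-k^2)\begin{pmatrix}0&0\\1&0\end{pmatrix}Y,\qquad A=\begin{pmatrix}0&1\\c&1\end{pmatrix}.\tag{6.1}$$
The eigenvalues of $A$ are $\frac12\pm\sqrt{c+\frac14}$.

### 6.1. The case $c\le0$

For $c<0$ both eigenvalues have positive real part, and for $c=0$ they are $0$ and $1$. So $\|e^{-sA}\|\le C_c$ for $s\ge0$. Gronwall's inequality in the variable $\log x$ gives, for $x\le1/k$,
$$|Y(x)|\le C_c\exp\big(C_c(\|xq\|_1+\tfrac12)\big)\,|Y(1/k)|.$$
All solutions are therefore bounded near $0$. Hence $0$ is limit-circle and (H2) holds. Combining this bound with (2.1), we obtain for every boundary condition
$$\sup_{k,x}|\Psi(k,x)|\le C(c,\|xq\|_1).\tag{6.2}$$

### 6.2. The case $c=l(l+1)$, $l>0$

Here constants may depend on $H$. At $k=0$, the perturbation in (6.1) is integrable with respect to $dx/x$. By Levinson's theorem [1, Ch. 3, Theorem 8.1], each endpoint has a basis of solutions with
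$$Y=x^a\big((1,a)^{\mathsf T}+o(1)\big),\qquad a\in\{l+1,-l\}.$$

For $l\ge\frac12$, the origin is limit-point and $u$ has exponent $l+1$ there. For $l<\frac12$, it is limit-circle. The self-adjoint boundary conditions are then $W(u,\psi)(0+)=0$, with $u\neq0$ any real zero-energy solution.

Put
$$\rho=[u],\qquad N(x)=\int_0^xy^{-l}\rho(y)\,dy,\qquad Z(x)=x^{l-1}N(x).$$
Integrating the power asymptotics shows that $Z\asymp\rho$ near $0$. The same holds near $\infty$ if $H$ is not resonant. If $H$ is resonant, then as $x\to\infty$,
$$Z(x)\asymp\begin{cases}x^{-l},&l<\frac12,\\x^{-1/2}\log x,&l=\frac12,\\x^{l-1},&l>\frac12.\end{cases}\tag{6.3}$$
In the first case $Z\asymp\rho$, and in the other two $\rho=o(Z)$. In all cases $\rho\lesssim Z$ on $(0,\infty)$.

Choose a real zero-energy solution $v$ with $W(u,v)=1$, and define
$$T\psi(x)=-v(x)\int_0^xu\psi\,dy+u(x)\int_0^xv\psi\,dy.\tag{6.4}$$
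We have $\|e^{sA}\|\lesssim e^{(l+1)s}$ for $s\ge0$. Gronwall's inequality in (6.1) therefore gives $[u(y)v-v(y)u](x)\le C_1x^{l+1}y^{-l}$ for $y\le x$. Since $N$ is increasing, induction yields
$$[T^nu](x)\le\frac{C_1^n}{(n-1)!}\,x^{2n}Z(x),\qquad n\ge1.\tag{6.5}$$

Hence $\phi(z,\cdot)=\sum_{n\ge0}z^nT^nu$ is a real entire solution. As $x\to0$ we have $\phi/u\to1$, locally uniformly in $z$, and $W(u,\phi)=O(x\rho^2)\to0$. So $\phi$ is nontrivial and lies in the domain of $H$ near $0$. This proves (H2), and we use this $\phi$ from now on. For $z=k^2$ and $kx\le1$, (6.5) gives
$$[\phi-u](x)\lesssim(kx)^2Z(x),\qquad[\phi-u-k^2Tu](x)\lesssim(kx)^4Z(x).\tag{6.6}$$

**Lemma 7.** *We have $|F(k)|\asymp Z(1/k)$ for all $k>0$. If $H$ is resonant, $0<l<1$ and $l\ne\frac12$, then $k^{-\gamma}F(k)$ has a finite nonzero limit as $k\to0$.*

*Proof.* The upper bound follows from (2.2) and (6.6) at $x=1/k$.

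For the lower bound, continuity lets us consider only $k\to0$ and $k\to\infty$. Fix a small $\varepsilon>0$ and put $x=\varepsilon/k$. Since $Z(x)\asymp Z(1/k)$, it suffices by (2.2) to show $[\phi](x)\gtrsim Z(x)$.

If $\rho\asymp Z$ at the endpoint approached by $x$, this follows from the first bound in (6.6). Otherwise $H$ is resonant, $l\ge\frac12$, and $x\to\infty$. In that case
$$|v(x)|\int_0^xu^2\asymp x^2Z(x),\qquad u(x)\int_0^xuv=O(x^2\rho(x))=o(x^2Z(x)).$$
The second bound in (6.6) gives $|\phi|\ge(c_0\varepsilon^2-C\varepsilon^4-o(1))Z(x)$, with $c_0>0$ and $C$ independent of $\varepsilon$. This proves the lower bound.

For the last assertion, (6.3) gives $Z(x)\asymp x^{-\gamma}$ at infinity. We claim that for each $n\ge0$ the vector
$$Y_n(x)=x^{\gamma-2n}\big(T^nu(x),\,x(T^nu)'(x)\big)$$
converges as $x\to\infty$.

Suppose that $\psi=T^nu$ and that $x^{-b}\psi(x)$ converges for some $b>l-1$. By (6.4) and the power asymptotics of $u,u',v,v'$, the vector $x^{-b-2}(T\psi,x(T\psi)')$ then converges. This is the induction step. For $l<\frac12$, start with $\psi=u$ and $b=-l=-\gamma$. For $l>\frac12$, we have $Y_0\to0$, and $Y_1$ converges by (6.4) because $u\in L^2$. Then start with $\psi=Tu$ and $b=l+1=2-\gamma$. The claim follows.

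By (6.5) and dominated convergence,
$$k^{-\gamma}(\phi,\phi'/k)(k^2,1/k)=\sum_{n\ge0}Y_n(1/k)$$
converges as $k\to0$.

Next, $(f,f'/k)(k,1/k)$ is the Cauchy data at $x=1$ of the momentum-one Jost solution for the potential $c/x^2+k^{-2}q(x/k)$. Moreover,
$$\int_1^\infty k^{-2}|q(x/k)|\,dx\le\int_{1/k}^\infty y|q(y)|\,dy\to0.$$
By the Volterra equation, these Cauchy data converge too. Hence $k^{-\gamma}F(k)$ converges. The limit is nonzero by the lower bound. ∎

If $H$ is resonant and $0<l<1$, define for $k\le1$
$$\mu(k)=\begin{cases}k^{-\gamma},&l\ne\frac12,\\ k^{-1/2}\big/\big(1+\frac12\log\frac1k\big),&l=\frac12.\end{cases}$$
Set $\mu=1$ for $k\geq1$, and set $\mu\equiv1$ for all other $H$. Then $\mu\ge1$ is nonincreasing, and
$$\int_0^{t^{-1/2}}\mu(k)^2dk\asymp r(t).\tag{6.7}$$
If $H$ is resonant and $0<l<1$, then Lemma 7 and (6.3) give
$$|F(k)|^{-1}\asymp\mu(k)\qquad(k\le1).\tag{6.8}$$

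**Lemma 8.** *Condition (4.1) holds, and*
$$|\Psi(k,x)|\lesssim\mu(k)w(x),\qquad|\Psi(k,x)|\lesssim1+(kx)^{-\gamma}.\tag{6.9}$$

*Proof.* By (2.1), we may assume $kx\le1$. The function $x^2Z(x)$ is increasing, so (6.6) and Lemma 7 give
$$|\Psi(k,x)|\lesssim1+\frac{\rho(x)}{Z(1/k)}.\tag{6.10}$$
We estimate the quotient in three cases.

* Let $k\ge1$. The quotient is comparable to $(kx)^{-l}\le w(x)$ if $H$ is singular, and to $(kx)^{l+1}$ otherwise. In the singular case $\gamma=l$.
* Let $k\le1$ and let $H$ be nonresonant. The quotient is comparable to $k^{l+1}\rho(x)$. This is bounded unless $H$ is singular and $x\le1$. In that case it is $O(x^{-l})$, and $x^{-l}\le\min(w(x),(kx)^{-\gamma})$.
* Let $k\le1$ and let $H$ be resonant. Then $\rho(x)\lesssim\min(w(x),x^{-\gamma})$. By (6.3), $1/Z(1/k)\lesssim\mu(k)\le k^{-\gamma}$.

This proves (6.9). If $\gamma<\frac12$, the second bound in (6.9) implies (4.1).

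The remaining case is $l=\frac12$ with $H$ resonant. Then $\Psi$ is bounded for $k\ge1$. For $k\le1$, (6.10) gives
$$k\int_0^{1/k}\Psi^2dx\lesssim1+k\mu(k)^2\big(1+\log\tfrac1k\big)\lesssim1.\qquad∎$$

## 7. Proof of Theorem A

### Part 1: the upper bound

For $c\le0$, use (6.2) and Theorem B. For $c>0$, use Lemma 8, Proposition 5 and (6.7).

### Part 2: the lower bound

If $r(t)=t^{-1/2}$ for large $t$, the claim follows from (5.1), which forces $L>0$.

It remains to treat resonant $H$ with $0<l<1$. Fix $x$ with $u(x)\ne0$. The kernel is continuous, so it suffices to show $|U_t(x,x)|\gtrsim r(t)$.

For $t>64x^2$ there are no stationary terms in (4.2) at the point $(x,x)$. Since $\mu(K/4)\lesssim\mu(K)$, we obtain
$$|U_t^K(x,x)|\le C_x\,K\mu(K)^2(1+4^j)^{-3/4},\qquad K=2^jt^{-1/2}.\tag{7.1}$$

Suppose $l\ne\frac12$. By Lemma 7, $\frac2\pi\Psi(k,x)^2\sim c_1k^{-2\gamma}$ as $k\to0$, with $c_1>0$. Substituting $k=t^{-1/2}\kappa$ gives, for each fixed $j$,
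$$t^{1/2-\gamma}U_t^K(x,x)\longrightarrow c_1\int_0^\infty e^{-i\kappa^2}\chi(2^{-j}\kappa)\kappa^{-2\gamma}d\kappa.$$
For large $t$, (7.1) bounds the left side by $C2^j\max(1,2^{-2\gamma j})(1+4^j)^{-3/4}$. This is summable over $j\in\mathbb Z$, because $\gamma<\frac12$. Therefore
$$t^{1/2-\gamma}U_t(x,x)\longrightarrow c_1\int_0^\infty e^{-i\kappa^2}\kappa^{-2\gamma}d\kappa=\frac{c_1}2\,\Gamma(\tfrac12-\gamma)\,e^{-i\pi(1-2\gamma)/4}\ne0.$$
Here the integral is a convergent improper integral, so it equals the limit of its smooth truncations. Since $\frac12-\gamma=|l-\frac12|$, the claim follows.

Suppose $l=\frac12$. By (7.1), the terms with $j\ge0$ sum to $O(1/\log^2t)$. The terms with $j<0$ involve only $k\le t^{-1/2}$, where $\cos(tk^2)\ge\cos1$. Their cutoffs sum to $1$ for $k\le t^{-1/2}/2$. By (6.8), the real part of their sum is at least a constant times
$$\int_0^{t^{-1/2}/2}\frac{dk}{k\log^2k}\asymp\frac1{\log t}.$$
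This proves Part 2.

### Part 3: sufficiency

If $\gamma=0$, interpolate Part 1 with the $L^2$ bound. So assume $0<\gamma<1/p$, and put $h_\gamma(s)=s^{-\gamma}\mathbf 1_{\{s\le1\}}$.

We first record a bound for $2\le p_1<1/\gamma$ and $R>0$:
$$\Big\|\int_0^\infty h_\gamma(xy/R)\psi(y)\,dy\Big\|_{L^{p_1}_x}\lesssim R^{1/p_1}\|\psi\|_{p_1'}.\tag{7.2}$$
By scaling, take $R=1$. After multiplication by $x^{1/p_1}$, the integral becomes
$$\int_0^\infty(xy)^{1/p_1}h_\gamma(xy)\;y^{1/p_1'}\psi(y)\,\frac{dy}y.$$
Since $s^{1/p_1}h_\gamma(s)\in L^{p_1/2}(ds/s)$, Young's inequality on the multiplicative group proves (7.2).

Write $\mathcal F=\mathcal F_0+\mathcal F_1$, where $\mathcal F_0$ has kernel $\sqrt{2/\pi}\,a_0(k,x)$. By (6.9), $|a_0|\lesssim h_\gamma(kx)$. So (7.2) with $p_1=2$ shows that $\mathcal F_0$, and hence $\mathcal F_1$, is bounded on $L^2$.

The operator $\mathcal F_1^*e^{-itk^2}\mathcal F_1$ is thus uniformly bounded on $L^2$. Its kernel is $\sum_K\sum_{\sigma,\tau\ne0}I_K^{\sigma\tau}$, which is $O(t^{-1/2})$ by (4.2). Interpolation gives the desired estimate for this operator.

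By symmetry, it remains to treat the terms with $\sigma=0$. By (6.9), $\omega_0(K,x)\lesssim h_\gamma(Kx)$, and the $L^p(dx)$ norm of this function is $CK^{-1/p}$. For each $\tau$, the nonstationary part of (4.2) therefore has $L^p(dx\,dy)$ norm at most
$$CK^{1-2/p}(1+tK^2)^{-3/4+1/p}.$$
This norm dominates the $L^{p'}\to L^p$ operator norm. Summing over $K$ gives
$$Ct^{-1/2+1/p}\sum_{j\in\mathbb Z}2^{j(1-2/p)}(1+4^j)^{-3/4+1/p}.$$
The series converges at $-\infty$ because $p>2$, and its terms are $O(2^{-j/2})$ at $+\infty$.

A stationary term with $\sigma=0$ requires $\tau=1$ and $K\ge y/(8t)$. These terms sum to at most $Ct^{-1/2}h_\gamma(xy/8t)$. By (7.2), they also contribute $O(t^{-1/2+1/p})$.

### Part 3: necessity

Suppose that $\gamma>0$, $p\ge1/\gamma$, and the estimate holds. For $\psi\in C_c(0,\infty)$ we then have
$$\|(2t)^{1/2}(U_t\psi)(2t\,\cdot)\|_p=(2t)^{1/2-1/p}\|U_t\psi\|_p\lesssim\|\psi\|_{p'}.$$
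Lemma 6 and Fatou's lemma give $\|\mathcal F\psi\|_p\lesssim\|\psi\|_{p'}$.

If $H$ is resonant, choose $\psi$ with $\int u\psi\ne0$. By (6.8), $|\mathcal F\psi(k)|\asymp\mu(k)$ for small $k$. But $\mu\notin L^p(0,1)$, because $p\gamma\ge1$ and $p>2$. This is a contradiction.

If $H$ is singular, duality gives $\mathcal F^*\mathbf 1_{[1,2]}\in L^p$. However, as $x\to0$,
$$\mathcal F^*\mathbf 1_{[1,2]}(x)\sim\sqrt{2/\pi}\;u(x)\int_1^2\frac{dk}{|F(k)|}.$$
Since $|u(x)|\asymp x^{-\gamma}$ near $0$, this function is not in $L^p$. This contradiction completes the proof of Theorem A. ∎

By the standard $TT^*$ argument [3], Part 3 also gives the Strichartz estimates $\|U_t\psi\|_{L^s_tL^p_x}\lesssim\|\psi\|_2$, with $2/s+1/p=1/2$, for every $p$ in the stated range.
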